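\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ve}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of optimal sets: sharp conditions]{Regularity of optimal sets for sums of eigenvalues: the sharp conditions on the coefficients}
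\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the open subsets of a box that minimize $\lambda_1+\dots+\lambda_k+\Lambda|\cdot|$, where the $\lambda_i$ are the Dirichlet eigenvalues of $-b^{-1}\dive(A\nabla\cdot)$. For H\"older $A$ and Lipschitz $b$, Trey showed that the free boundary is $C^{1,\alpha}$ outside a set of dimension at most $d-d^*$. We obtain the same description of the singular set for $A\in VMO$ and $b\in L^p$, $p>d/2$. We then find the exact threshold for $C^1$ regularity: the regular part is $C^1$ for all $A$ with mean oscillation $O(\omega)$ if and only if $\int_0\omega(r)|\log\omega(r)|\,dr/r<\infty$. In particular, Dini mean oscillation is not sufficient. If $\omega$ is a modulus of continuity of $A$, the threshold is the Dini condition. For $A\in C^{0,\delta}$ and bounded $b$ we reach the optimal class $C^{1,\delta}$.
\end{abstract}

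\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded open set, and let $k\ge1$ and $\Lambda>0$. We study the free boundaries of the solutions to
\begin{equation}\label{e:pb}
\min\big\{\lambda_1(\Om)+\dots+\lambda_k(\Om)+\Lambda|\Om|\ :\ \Om\subset D\text{ open}\big\},
\end{equation}
where the $\lambda_i(\Om)$ are the eigenvalues of $-\dive(A\nabla u)=\lambda bu$, $u\in H^1_0(\Om)$. Our standing assumptions are that $A$ is symmetric and measurable, and that
\begin{equation}\label{e:hyp}
\lambda_A^{-1}I\le A\le\lambda_AI,\qquad b>0\ \text{a.e.},\qquad b\in L^p(D)\ \text{ for some }p\in(d/2,\infty].
\end{equation}
Trey \cite{T} proved partial regularity of the free boundary when $A$ is H\"older continuous and $b$ is Lipschitz and bounded away from zero. We determine how much regularity of $A$ his conclusions require.

Taking suprema over the balls $B\subset D$ of radius at most $r$, we set
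\begin{gather*}
\mo_A(r)=\sup_B\fint_B\Big|A-\fint_BA\Big|,\qquad
\osc_A(r)=\sup_B\operatorname*{ess\,sup}_{x,y\in B}|A(x)-A(y)|,\\
\vartheta_A(r)=\min\Big\{\osc_A(r),\ \mo_A(r)\log\Big(e+\frac1{\mo_A(r)}\Big)\Big\}.
\end{gather*}
Note that $\mo_A\le\vartheta_A$. We shall see that the vector $U=(u_1,\dots,u_k)$ of the first eigenfunctions of an optimal set is continuous in $D$, and that the set agrees a.e.\ with $\Om=\{U\ne0\}$. We always use this representative. A point $x\in\partial\Om\cap D$ is \emph{regular} if, as $r\to0$, the sets $(\Om-x)/r$ are precompact in $L^1_{\rm loc}$ and all their limits are half-spaces. We write $\Reg$ for the set of regular points and $\Sing$ for the rest of $\partial\Om\cap D$. Finally, $d^*$ is the lowest dimension in which the one-phase Alt--Caffarelli functional has a non-flat one-homogeneous minimizer.

\begin{teo}\label{t:main}
Assume \eqref{e:hyp}. Then \eqref{e:pb} has a solution, every solution $\Om$ has finite perimeter, and $\mathcal H^{d-1}(\Sing)=0$. Moreover:
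\begin{enumerate}
\item Suppose that $A\in VMO$, that is, $\mo_A(r)\to0$ as $r\to0$. Then $\Reg$ is relatively open and locally Reifenberg flat with vanishing constant. The set $\Sing$ is
\begin{itemize}
\item empty if $d<d^*$;
\item locally finite in $D$ if $d=d^*$;
\item of Hausdorff dimension at most $d-d^*$ if $d>d^*$.
\end{itemize}
\item If $\int_0^1\vartheta_A(r)\,\frac{dr}r<\infty$, then $\Reg$ is locally the graph of a $C^1$ function.
\item If $A\in C^{0,\delta}$ with $\delta\in(0,1)$, then $\Reg$ is locally the graph of a $C^{1,\alpha}$ function, with $\alpha=\min\{\delta,1-\frac d{2p}\}$. In particular, $\alpha=\delta$ if $b$ is bounded.
\end{enumerate}
\end{teo}

The next theorem shows that the assumptions on $A$ are sharp. By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$.

\begin{teo}\label{t:sharp}
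Fix $d\ge2$, $k\ge1$ and $\Lambda>0$, and let $\omega$ be a modulus.
\begin{enumerate}
\item Suppose that $\int_0^1\omega(r)\log\big(e+\frac1{\omega(r)}\big)\frac{dr}r=\infty$. Then there are $D$ and continuous $A,b$ satisfying \eqref{e:hyp}, with $b,1/b$ bounded and $\mo_A\le C\omega$, for which the following holds. The solution of \eqref{e:pb} is unique and has $\Sing=\emptyset$, but at every point of a $(d-2)$-dimensional subset of $\Reg$ two opposite half-spaces occur as blow-up limits. In particular, the free boundary is not a Lipschitz graph near these points.
\item If $\int_0^1\omega(r)\frac{dr}r=\infty$, the same holds with $\osc_A\le C\omega$.
\item For $b=1$ and each $\delta\in(0,1)$, there are $D$, $A\in C^{0,\delta}$ and a solution whose regular part is not $C^{1,\alpha}$ for any $\alpha>\delta$. There are also $D$, a measurable $A$ and a solution with $\dim_{\mathcal H}\Sing=d-1$.
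\end{enumerate}
\end{teo}

Solutions of linear equations are $C^1$ as soon as $\mo_A$ is a Dini function (Dong and Kim \cite{DK}). Theorem \ref{t:sharp} shows that this condition is not enough for the free boundary. For example, if $\omega(r)=|\log r|^{-1}(\log|\log r|)^{-\gamma}$ near $0$, then $\omega$ is Dini for $\gamma>1$, whereas $\mo_A\le C\omega$ forces $\Reg$ to be $C^1$ exactly when $\gamma>2$. We do not claim that the dependence of $\alpha$ on $p$ is optimal, and we do not revisit the higher regularity proved in \cite{T} for smoother coefficients.

For the Laplacian, the regularity of optimal sets goes back to Brian\c con and Lamboley \cite{BL} when $k=1$, and to Mazzoleni, Terracini and Velichkov \cite{MTV17} and Kriventsov and Lin \cite{KL} for several eigenvalues. These works build on Alt and Caffarelli \cite{AC}. Variable coefficients were treated in \cite{T0,T}, which are the closest works to ours. There the eigenfunctions are viewed as almost-minimizers of a Bernoulli functional, with an error that decays like a power of the radius. This is also the setting of \cite{DET,DESVT,DSS}. We know of no earlier free boundary regularity theorem for \eqref{e:pb} below the H\"older class. For the obstacle problem, the role of the Dini condition and the appearance of spirals were found by Blank \cite{Bl}, and $VMO$ coefficients were studied by Blank and Hao \cite{BH}.

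One has $5\le d^*\le7$ by \cite{JS,DJ}, and the recent preprint \cite{OAI} proves that $d^*=7$; see also \cite{FR}. With this value, Theorem \ref{t:main} excludes singular points for $A\in VMO$ and $d\le6$. Our proofs do not use the value of $d^*$.

\subsection{Preliminaries and notation}
For $V=(v_1,\dots,v_k)$ we write $A\nabla V\cdot\nabla V=\sum_iA\nabla v_i\cdot\nabla v_i$. The mean of $A$ on $B_r(x)$ is $A_{x,r}$, and $\beta=2-d/p\in(0,2]$. Functions in $H^1_0$ are extended by zero. The flatness in Theorem \ref{t:main}(1) means the following. For every compact $K\subset\Reg$ and $\eta>0$, every $x\in K$ and every $r\le r(K,\eta)$, there is a unit vector $\nu$ such that
\begin{equation}\label{e:reif}
\{y\in B_r(x):(y-x)\cdot\nu>\eta r\}\subset\Om\cap B_r(x)\subset\{y:(y-x)\cdot\nu>-\eta r\}.
\end{equation}
We use freely the De Giorgi--Nash--Moser theory, the Morrey--Campanato iteration and the John--Nirenberg inequality; see \cite{HL}. We also need two results on minimizers of $\int|\nabla V|^2+|\{V\ne0\}|$. They involve the Weiss energy
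\[
\cW(V,r)=r^{-d}\int_{B_r}\big(|\nabla V|^2+\ind_{\{V\ne0\}}\big)-r^{-d-1}\int_{\partial B_r}|V|^2 .
\]
A \emph{minimizing cone} is a nonzero, nonnegative, one-homogeneous scalar minimizer.

\begin{teo}[{\cite[Theorem 1.1 and Section 2.4]{MTV20}}]\label{t:mtv}
Let $V:\R^d\to\R^k$ be a minimizer in every ball, and suppose that $\{V\ne0\}$ has no boundary point of Lebesgue density $1$. Then every blow-up of $V$ at a boundary point has the form $\xi u$, with $|\xi|=1$ and $u$ a minimizing cone. At points of density $1/2$ one has $u=(x\cdot\nu)^+$ with $|\nu|=1$. The set $\Sing V$ of the other boundary points is empty if $d<d^*$, locally finite if $d=d^*$, and of dimension at most $d-d^*$ if $d>d^*$. If $0$ is a boundary point, $\cW(V,\cdot)$ is nondecreasing, and it is constant only if $V$ is one-homogeneous.
\end{teo}

\begin{teo}[{\cite[Theorem 1.3]{ESV}}]\label{t:esv}
Let $u$ be a minimizing cone that is smooth away from $0$. There are $c>0$ and $\gamma\in[0,1)$ with the following property. Let $z$ be one-homogeneous and close to $u$ in $H^1(\partial B_1)$, and let $\{z>0\}\cap\partial B_1$ be a small $C^{2,\alpha}$ normal perturbation of $\{u>0\}\cap\partial B_1$. Then some $h\in z+H^1_0(B_1)$ satisfies $\cW(h,1)\le\cW(z,1)-c|\cW(z,1)-\cW(u,1)|^{1+\gamma}$.
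\end{teo}

\subsection{Strategy of the proof}
Section \ref{s:gen} contains growth and density estimates, which need no regularity of $A$. In Section \ref{s:bu} we show that, for $A\in VMO$, blow-up limits minimize a functional with constant coefficients.

In Section \ref{s:reg} we prove the decay of a gradient excess $\eps$. Treating $U$ as an almost-minimizer would cost the square root of the oscillation of $A$. We avoid this loss by using only competitors that change $\Om$ by a set of relative measure $O(\eps)$. By the John--Nirenberg inequality, freezing $A$ on such a set costs $\mo_A\eps\log(1/\eps)$, to be compared with $\eps^2$. This is where the logarithm comes from. Variational linearization for Bernoulli problems is due to Andersson, Shahgholian and Weiss \cite{ASW}; see also \cite{VL}. The linear limit problem is the one found by De Silva \cite{DS} and, for systems, by De Silva and Tortone \cite{DT}.

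Section \ref{s:sharp} contains the examples. We wind the boundary of a slab into a spiral, and restore the Bernoulli condition by changing $A$ in a thin layer with a logarithmic cut-off. A barrier argument shows that the resulting set is the global minimizer.

\section{General properties}\label{s:gen}

In this section we assume only \eqref{e:hyp}.

\subsection{Existence and finite perimeter}
The embedding $H^1_0(D)\subset L^2(b\,dx)$ is compact, since $p>d/2$. Hence the functional
\[
\cJ(V)=\int_DA\nabla V\cdot\nabla V+\Lambda|\{V\ne0\}|
\]
attains its minimum among the $V\in H^1_0(D;\R^k)$ with orthonormal components in $L^2(b\,dx)$. Let $U$ be any minimizer. Set $\Om=\{U\ne0\}$ and $S(r)=S(x,r)=\|\,|U|\,\|_{L^\infty(B_r(x))}$.

\begin{lm}\label{l:basic}
$U$ is bounded, and every $V\in H^1_0(D;\R^k)$ satisfies
\begin{equation}\label{e:qm}
\cJ(U)\le\cJ(V)+C\int_Db\,|V-U|\,(|U|+|V|).
\end{equation}
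For every $x\in\R^d$ and small $r$,
\begin{equation}\label{e:dg}
\int_{B_{3r/4}(x)}|\nabla U|^2\le Cr^{d-2}S(r)^2,\qquad S(r/2)^2\le C\fint_{B_r(x)}|U|^2 .
\end{equation}
If moreover $B_r(x)\subset D$ and $H$ is the $A$-harmonic replacement of $U$ in $B_r(x)$, then, for some fixed $\alpha_0>0$,
\begin{gather}
\int_{B_r(x)}|\nabla(U-H)|^2\le C|B_r(x)\setminus\Om|+Cr^{d-2+\beta}S(r)^2,\label{e:harm}\\
|U(y)-U(z)|\le C(S(r)+r)\big(|y-z|/r\big)^{\alpha_0}\qquad\text{for }y,z\in B_{r/2}(x).\label{e:hold}
\end{gather}
\end{lm}

\begin{proof}
Let $\delta$ be the integral in \eqref{e:qm}. We may assume that $\cJ(V)\le\cJ(U)$ and $\delta\le1/2$. The Gram matrix $G$ of $V$ satisfies $\|G-I\|\le\delta$. The vector $G^{-1/2}V$ is admissible, and its energy is at most $(1+2\delta)\cJ(V)$. This gives \eqref{e:qm}.

After a rotation of $\R^k$, the $u_i$ are the first $k$ eigenfunctions in the space of those $\varphi\in H^1_0(D)$ that vanish a.e.\ outside $\Om$. This space contains $\eta^2(\pm u_i-t)^+$ for every cut-off $\eta$ and $t\ge0$. So De Giorgi's estimates for subsolutions give boundedness and \eqref{e:dg}. Since $|H|\le S(r)$ and $\int_{B_r(x)}b\le Cr^{d-2+\beta}$, inequality \eqref{e:qm} gives \eqref{e:harm}. Finally, apply \eqref{e:harm} in the balls contained in $B_{3r/4}(x)$, together with the De Giorgi--Nash energy decay for $A$-harmonic functions. The Morrey--Campanato iteration and \eqref{e:dg} then give \eqref{e:hold}.
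\end{proof}

Thus $\Om$ is open, $U\in H^1_0(\Om;\R^k)$, and the cost of $\Om$ in \eqref{e:pb} equals $\cJ(U)$. Conversely, the cost of any open set is at least $\cJ(U')$, where $U'$ is the vector of its first $k$ eigenfunctions. Hence $\Om$ solves \eqref{e:pb}. Moreover, for every solution of \eqref{e:pb}, the vector $U'$ minimizes $\cJ$ and the solution agrees a.e.\ with $\{U'\ne0\}$. It is therefore enough to study $U$ and $\Om$.

As in Bucur \cite{Bu}, we test \eqref{e:qm} with $V=(|U|-t)^+U/|U|$. This is a $1$-Lipschitz function of $U$, so
\begin{equation}\label{e:level}
\int_{\{0<|U|\le t\}}\big(|\nabla U|^2+1\big)\le Ct\qquad\text{for all }t>0.
\end{equation}
By the coarea formula, $\frac1t\int_0^t{\rm Per}(\{|U|>s\})\,ds\le C$. Letting $t\to0$ shows that $\Om$ has finite perimeter in $\R^d$.

\subsection{A dominating component}
The next result adapts an idea of Kriventsov and Lin \cite{KL}, also used in \cite{T}.

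\begin{prop}\label{p:cone}
There are $M>0$ and a unit vector $\ve\in\R^k$ such that $|U|\le M\,\ve\cdot U$ in $D$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be a component of $\Om$. Some $u_i$ is nontrivial on $\mathcal O$, so $\lambda_1(\mathcal O)\le\lambda_k(\Om)$. If $\lambda_1(\mathcal O)=\lambda_{k+1}(\Om)$, then removing $\mathcal O$ would lower the volume and preserve the first $k$ eigenvalues, because $\lambda_1(\mathcal O)$ is simple. Hence $\lambda_1(\mathcal O)<\lambda_{k+1}(\Om)$, and the positive first eigenfunction of $\mathcal O$ is a combination of $u_1,\dots,u_k$. In particular there are at most $k$ components. Summing over them and normalizing, we obtain $v=\ve\cdot U$ with $v>0$ and $\dive(A\nabla v)\le0$ in $\Om$.

Put $m(M)=\max_i\|(|u_i|-Mv)^+\|_\infty$. In $\Om$ we have $-\dive(A\nabla(\pm u_i-Mv))\le\lambda_kb|U|$. Stampacchia's $L^\infty$ estimate gives $\gamma>0$ and $C$, independent of $M$, such that $z=(\pm u_i-Mv)^+$ satisfies
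\[
\|z\|_\infty\le C|\{z>0\}|^\gamma\sup_{\{z>0\}}|U|.
\]
Since $v>0$ in $\Om$, it follows that $m(M)\to0$ as $M\to\infty$. Now let $M'>M$. Where $|u_i|>M'v$, we have $v\le m(M)/(M'-M)$, and so $0<|U|\le t:=\sqrt k\,m(M)M'/(M'-M)$. By \eqref{e:level}, $m(M')\le Ct^{1+\gamma}$. The numbers $m_j=m((2-2^{-j})M)$ therefore satisfy $m_{j+1}\le C(2^jm_j)^{1+\gamma}$. If $M$ is large, then $m_0$ is small and $m_j\to0$. Thus $|u_i|\le2Mv$ for all $i$.
\end{proof}

\subsection{Growth and density estimates}
For scalar minimizers in measurable media, growth estimates of the following type appear in \cite{PT}.

\begin{prop}\label{p:growth}
Let $K\subset D$ be compact. There are $c,C,r_K>0$ such that, for $r\le r_K$:
\begin{enumerate}
\item $S(x,r)\ge cr$ for $x\in K\cap\overline\Om$;
\item $S(x,r)\le Cr$ for $x\in K\cap\partial\Om$;
\item for $x\in K\cap\partial\Om$, the set $B_r(x)\cap\Om$ contains a ball of radius $cr$, and $|B_r(x)\setminus\Om|\ge cr^d$.
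\end{enumerate}
\end{prop}

\begin{proof}
Test \eqref{e:qm} with $\zeta U$, where $\zeta=0$ in $B_{r/2}(x)$ and $\zeta=1$ outside $B_{3r/4}(x)$. By \eqref{e:dg} we get first $|\Om\cap B_{r/2}(x)|\le Cr^{d-2}S(r)^2$, and then $S(r/4)\le CS(r)^2/r$. If $S(r)\le cr$ with $c$ small, iteration gives $U(x)=0$. This proves (1) in $\Om$, and by continuity in $\overline\Om$.

Let $x\in\partial\Om$. We claim that for each $\eta>0$ there is $\eta'>0$ such that
\begin{equation}\label{e:star}
r^\beta\le\eta',\quad r^{2-d}|B_r(x)\setminus\Om|\le\eta'(S(r)+r)^2\quad\Longrightarrow\quad S(r/2)\le\eta(S(r)+r).
\end{equation}
Indeed, \eqref{e:harm} gives $\fint_{B_r(x)}|U-H|^2\le C\eta'(S(r)+r)^2$. Both $U$ and $H$ obey \eqref{e:hold}, so $|U-H|\le o(1)(S(r)+r)$ in $B_{r/2}(x)$ as $\eta'\to0$. The function $\ve\cdot H$ is nonnegative and $U(x)=0$. By Harnack's inequality, $\ve\cdot H\le o(1)(S(r)+r)$ in $B_{r/2}(x)$. The claim now follows from Proposition \ref{p:cone}.

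With $\eta=1/4$, \eqref{e:star} shows that $S(r/2)\le S(r)/2$ whenever $S(r)/r$ exceeds a fixed constant. This proves (2). The interior ball comes from (1), (2) and \eqref{e:hold}. Finally, if $r$ and $r^{-d}|B_r(x)\setminus\Om|$ were both small, then \eqref{e:star} and (2) would contradict (1).
\end{proof}

By (3) and Federer's theorem, $\mathcal H^{d-1}$-almost every point of $\partial\Om\cap D$ lies in the reduced boundary. Hence $\mathcal H^{d-1}(\Sing)=0$.

\section{Blow-up limits}\label{s:bu}

In this section and the next, $A\in VMO$. Let $K\subset D$ be compact, $x_n\in K\cap\partial\Om$ and $r_n\to0$. Set $U_n(y)=U(x_n+r_ny)/r_n$ and $\Om_n=\{U_n\ne0\}$.

\begin{prop}\label{p:bu}
Along a subsequence, $A_{x_n,r_n}\to A_0$ and the following hold, with $\Om_0=\{U_0\ne0\}$.
\begin{enumerate}
\item $U_n\to U_0$ locally uniformly and in $H^1_{\rm loc}$, $\ind_{\Om_n}\to\ind_{\Om_0}$ in $L^1_{\rm loc}$, and $\partial\Om_n\to\partial\Om_0$ locally in the Hausdorff sense.
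\item $U_0$ satisfies \eqref{e:dg}, \eqref{e:hold} and Propositions \ref{p:cone} and \ref{p:growth} in $\R^d$, for all radii, with constants that do not depend on the sequence.
\item $U_0$ minimizes $\int A_0\nabla V\cdot\nabla V+\Lambda|\{V\ne0\}|$ in every ball.
\end{enumerate}
\end{prop}

\begin{proof}
The matrices $A_n=A(x_n+r_n\cdot)$ converge to $A_0$ in $L^1_{\rm loc}$. The rescaled weights $r_n^2b(x_n+r_n\cdot)$ are $O(r_n^\beta)$ in $L^1_{\rm loc}$. By Section \ref{s:gen}, $U_n\to U_0$ locally uniformly and weakly in $H^1_{\rm loc}$, and $U_0$ is $A_0$-harmonic in $\Om_0$. Let $\eta\ge0$ be a cut-off. Testing the equations with $\eta U_n$ and $\eta U_0$ gives $\int\eta A_n\nabla U_n\cdot\nabla U_n\to\int\eta A_0\nabla U_0\cdot\nabla U_0$. So the convergence is strong.

By Proposition \ref{p:growth}(1), limits of points of $\overline\Om_n$ lie in $\overline\Om_0$, and limits of points of $\partial\Om_n$ lie in $\partial\Om_0$. Conversely, suppose that a ball centered on $\partial\Om_0$ misses $\partial\Om_n$ for infinitely many $n$. Then it is contained in these $\Om_n$ for large $n$, so $\ve\cdot U_0\ge0$ is $A_0$-harmonic in it and vanishes at its center. By Proposition \ref{p:cone}, $U_0=0$ in the ball, which is absurd. Hence $\partial\Om_n\to\partial\Om_0$. The growth and H\"older estimates pass to the limit and give interior balls for $\Om_0$. Thus $|\partial\Om_0|=0$, and $\ind_{\Om_n}\to\ind_{\Om_0}$ a.e. This proves (1) and (2).

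For (3), let $V=U_0$ outside $B_R$. By truncation we may assume that $V$ is bounded in $B_R$. Use $V+(1-\eta)(U_n-U_0)$ in the rescaled form of \eqref{e:qm}, where $\eta\in C_c^\infty(B_{R'})$ equals $1$ on $B_R$. In the limit we obtain the desired inequality with an error $\Lambda|B_{R'}\setminus B_R|$. Now let $R'\downarrow R$.
\end{proof}

After a linear change of variables and division by $\sqrt\Lambda$, Theorem \ref{t:mtv} applies to $U_0$. This defines $\Sing U_0$. We have no monotonicity formula for $U$ itself, but homogeneity can be recovered in the critical dimension.

\begin{lm}\label{l:hom}
If $d=d^*$, every blow-up limit with a fixed center $x_0\in\partial\Om\cap D$ is one-homogeneous.
\end{lm}

\begin{proof}
In dimension $d^*$ the minimizing cones are smooth away from $0$ and form a compact family. By the flatness theorem of \cite{AC}, convergence in this family is smooth away from $0$. By Theorem \ref{t:esv}, $\cW(\cdot,1)$ is locally constant on the family. So its set of values $\mathcal T$ is finite.

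Let $U^r(y)=(r\sqrt\Lambda)^{-1}U(x_0+rA_{x_0,r}^{1/2}y)$ and $w(r)=\cW(U^r,1)$. The function $w$ is bounded and continuous. If $r_n\to0$, $U^{r_n}\to V$ and $s_n/r_n\to R\in(0,\infty)$, then $w(s_n)\to\cW(V,R)$ by Proposition \ref{p:bu}. By Theorem \ref{t:mtv}, it suffices to show that $w$ has a limit at $0$.

If not, choose $\liminf w<\Theta_1<\Theta_2<\limsup w$ with $\Theta_1\notin\mathcal T$. There are $s_n<r_n\to0$ with $w(s_n)=\Theta_2$, $w(r_n)=\Theta_1$ and $w\ge\Theta_1$ on $[s_n,r_n]$. Let $U^{r_n}\to V$. Then $\cW(V,R)\le\cW(V,1)=\Theta_1$ for $R\le1$, which forces $s_n/r_n\to0$. Consequently $\cW(V,R)=\Theta_1$ for all $R\le1$. Blowing up $V$ at $0$ gives $\Theta_1\in\mathcal T$, a contradiction.
\end{proof}

\section{Regularity of the free boundary}\label{s:reg}

For a positive matrix $A_0$, let $\mathcal P(A_0)=\{\xi\otimes q:\xi\in\R^k,\ q\in\R^d,\ |\xi|=1,\ A_0q\cdot q=\Lambda\}$. We define the excess
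\[
E(x,r)=\min_{P\in\mathcal P(A_{x,r})}\Big(r^{-d}\int_{\Om\cap B_r(x)}|\nabla U-P|^2\Big)^{1/2}.
\]
We define $E_0$ in the same way for a blow-up limit $(A_0,U_0)$. The excess is continuous under the convergence of Proposition \ref{p:bu}. Since $\mathcal P(A_0)$ depends on $A_0$ in a Lipschitz way,
\begin{equation}\label{e:triv}
E(y,s)\le C_{r/s}\big(E(x,r)+\mo_A(r)\big)\qquad\text{if }B_s(y)\subset B_r(x)\subset D.
\end{equation}
We also note that, for a blow-up limit and $P\in\mathcal P(A_0)$,
\begin{equation}\label{e:zero}
\nabla U_0=P\ \text{ in }\Om_0\cap B_R\quad\Longrightarrow\quad U_0=\xi\,(q\cdot x)^+\ \text{ in }B_R,
\end{equation}
where $P=\xi\otimes q$ and $\ve\cdot\xi\ge1/M$. Indeed, $U_0=\xi f(q\cdot x)$ with $f(0)=0$ and $f'=\ind_{\{f\ne0\}}$. By Proposition \ref{p:cone} we can choose the sign of $(\xi,q)$ so that $\ve\cdot\xi\ge1/M$ and $f\ge0$. Nondegeneracy at $0$ then gives $f(t)=t^+$.

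\subsection{Linearization}
In this subsection $P=e_1\otimes e_d$, with $e_1\in\R^k$ and $e_d\in\R^d$. The identity
\begin{equation}\label{e:null}
\cD(V):=\int_{B_1\cap\{V\ne0\}}|\nabla V-P|^2=\int_{B_1}\big(|\nabla V|^2+\ind_{\{V\ne0\}}\big)-2\int_{B_1}\partial_dv_1
\end{equation}
shows that $\cD$ differs from the Bernoulli energy by a term that depends only on the trace of $V$.

\begin{lm}\label{l:lin}
Let $0<\eps_n\to0$, let $U_n\in H^1(B_1;\R^k)$ be continuous, and let $\Om_n=\{U_n\ne0\}$. Assume:
\begin{enumerate}
\item[(i)] $U_n\to x_d^+e_1$ uniformly, $\Om_n\subset\{x_d>-o(1)\}$, and $\cD(U_n)\le\eps_n^2$;
\item[(ii)] $\cD(U_n)\le\cD(V_n)+o(\eps_n^2)$ for every uniformly bounded sequence $V_n\in U_n+H^1_0(B_1;\R^k)$ with $\cD(V_n)=O(\eps_n^2)$ and $|\{V_n\ne0\}\triangle\Om_n|=O(\eps_n)$.
\end{enumerate}
Then, along a subsequence, there are unit vectors $\xi_n,\nu_n$ such that
\[
\limsup_n\eps_n^{-2}\int_{\Om_n\cap B_\rho}|\nabla U_n-\xi_n\otimes\nu_n|^2\le C_d\,\rho^{d+2}\qquad\text{for all }\rho\le1/8.
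\]
\end{lm}

\begin{proof}
Let $Z=\{|x'|<\frac12,\ |x_d|<\frac12\}$, $Z^+=Z\cap\{x_d>0\}$, $W_n=U_n-x_de_1$ and $G_n=\nabla W_n\ind_{\Om_n}$. For $i\ge2$, Poincar\'e's inequality gives $\|u_{n,i}\|_{H^1(B_1)}\le C\eps_n$. It also gives constants $c_n\to0$ such that $u_{n,1}-x_d-c_n$ is $O(\eps_n)$ in $L^2(B_1\cap\{x_d>1/8\})$. After a vertical translation by $c_n$ we may assume that
\[
g_n(x')^2:=\int_{-1/2}^{1/2}|G_n|^2dx_d+\int_{1/4}^{1/2}|W_n|^2dx_d\qquad\text{satisfies}\qquad\int_{|x'|<1/2}g_n^2\le C\eps_n^2 .
\]
The translation is harmless, since we shall prove the estimate for all $\rho\le1/4$.

\emph{Step 1: compactness.} For a.e.\ $x'$, write the vertical slice of $\Om_n\cap Z$ as $(h_n,\frac12)\cup F_n$, where $(h_n,\frac12)$ is its top component. By (i), $h_n\to0$ and $\sup_{F_n}|W_n|\to0$, uniformly in $x'$. On $[h_n,\frac12)$ we have $|W_n|\le Cg_n$. As $U_n(x',h_n)=0$, this includes $|h_n|\le Cg_n$. The integral of $\partial_du_{n,1}$ over each component of $F_n$ vanishes. Hence $|F_n|\le\int_{F_n}|G_n|$, and so $|F_n|\le g_n^2$. Integrating in $x'$, we obtain
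\begin{equation}\label{e:slice}
|(\Om_n\cap Z)\triangle Z^+|\le C\eps_n,\qquad\int_{\Om_n\cap Z\cap\{x_d<\tau\}}|W_n|^2\le(C\tau+o(1))\eps_n^2\quad(\tau>0).
\end{equation}
Apply Rellich's theorem in $Z\cap\{x_d>\tau\}$ for each $\tau$. We find $W\in H^1(Z^+;\R^k)$ with $\|\nabla W\|_{L^2}\le1$ such that, in $L^2(Z)$,
\[
\eps_n^{-1}W_n\ind_{\Om_n}\to W\ind_{Z^+},\qquad R_n:=\eps_n^{-1}G_n-\nabla W\ind_{Z^+}\rightharpoonup0 .
\]
The components $w_2,\dots,w_k$ of $W$ vanish on $\{x_d=0\}$. We may assume that $|R_n|^2dx$ converges weakly to a measure $\mu$ on $Z$.

\emph{Step 2: the limit problem.} All the competitors below are admissible in (ii), by (i) and \eqref{e:slice}. Taking $V_n=U_n+\eps_n\varphi$ with $\varphi\in C_c^\infty(Z^+;\R^k)$ shows that $W$ is harmonic. Next let $\varphi\in C_c^\infty(Z)$, $\Phi_n(x)=x-\eps_n\varphi(x)e_d$ and $V_n=U_n\circ\Phi_n^{-1}$. Then $(V_n-x_de_1)\circ\Phi_n=W_n+\eps_n\varphi e_1$ and $D\Phi_n=I+O(\eps_n)$. So (ii) gives $\int_{Z^+}(2\nabla w_1\cdot\nabla\varphi+|\nabla\varphi|^2)\ge0$ for all $\varphi$, that is, $\partial_dw_1=0$ on $\{x_d=0\}$. By reflection, $W$ extends harmonically to $Z$.

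\emph{Step 3: $\mu=0$.} Let $\eta\in C_c^\infty(Z^+;[0,1])$. The choice $V_n=U_n-\eta(W_n-\eps_nW)$ gives $\int((1-\eta)^2-1)\,d\mu\ge0$. Hence $\mu$ is concentrated on $\{x_d=0\}$.

Now let $\eta\in C_c^\infty(Z;[0,1])$ and $m=1-t\eta$, with $t>0$ small. The map $\Phi(x)=(x',m(x)x_d)$ is a diffeomorphism of $Z$ that preserves $Z^+$. Set $V_n=(mU_n)\circ\Phi^{-1}$ and $W^t=(mW)\circ\Phi^{-1}$. Since $(V_n-x_de_1)\circ\Phi=mW_n$,
\[
\cD(V_n)-\cD(U_n)=\int_{\Om_n\cap Z}\Big(\big|(mG_n+W_n\otimes\nabla m)(D\Phi)^{-1}\big|^2\det D\Phi-|G_n|^2\Big).
\]
On $\{x_d=0\}$ we have $D\Phi=\diag(1,\dots,1,m)$, so that $m^2\|(D\Phi)^{-1}\|^2\det D\Phi=m$ there. Divide by $\eps_n^2$ and use Step 1 and (ii). We get
\[
0\le\int_{Z^+}\big(|\nabla W^t|^2-|\nabla W|^2\big)-t\int\eta\,d\mu .
\]
By Step 2, the first integral equals $\int_{Z^+}|\nabla(W^t-W)|^2=O(t^2)$. Letting $t\to0$ gives $\mu=0$.

\emph{Step 4.} The boundary conditions give $\nabla W(0)=e_1\otimes\nu'+\xi'\otimes e_d$ with $\nu'\perp e_d$ and $\xi'\perp e_1$. Let $\xi_n$ and $\nu_n$ be the normalizations of $e_1+\eps_n\xi'$ and $e_d+\eps_n\nu'$. Then $\xi_n\otimes\nu_n=P+\eps_n\nabla W(0)+O(\eps_n^2)$. By Step 3, the quantity to be estimated tends to $\int_{B_\rho\cap Z^+}|\nabla W-\nabla W(0)|^2\le C_d\rho^{d+2}$.
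\end{proof}

\subsection{Decay of the excess}
Set $\vartheta(r)=\vartheta_A(r)+r^{\beta/2}$.

\begin{prop}\label{p:decay}
Let $K\subset D$ be compact and $\sigma\in(0,1)$. There are $\rho,\eps_0,r_0\in(0,1)$ and a nondecreasing function $\zeta$, with $\zeta(0^+)=0$, such that for $x\in K\cap\partial\Om$ and $r\le r_0$,
\[
E(x,r)\le\eps_0\quad\Longrightarrow\quad E(x,\rho r)\le\rho^\sigma E(x,r)+\zeta(r).
\]
If $A$ is continuous, one can take $\zeta=C\vartheta$.
\end{prop}

\begin{proof}
Let first $A$ be continuous. Fix a small $\rho$ and suppose that the claim fails. Then there are $x_n$ and $r_n\to0$ with $E_n:=E(x_n,r_n)\to0$ and $E(x_n,\rho r_n)>\rho^\sigma E_n+n\vartheta(r_n)$. By \eqref{e:triv}, $\vartheta(r_n)=o(E_n)$. With $\kappa=\frac12\lambda_A^{-1/2}$, put
\[
U_n(y)=(\kappa r_n\sqrt\Lambda)^{-1}\,U\big(x_n+\kappa r_nA_{x_n,r_n}^{1/2}y\big).
\]
After rotations of $\R^d$ and $\R^k$, the matrix that realizes $E_n$ becomes $e_1\otimes e_d$. By Proposition \ref{p:bu} and \eqref{e:zero}, assumption (i) of Lemma \ref{l:lin} holds with $\eps_n=CE_n$.

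We check (ii). In the new variables the coefficient matrix is $I+a_n$, where $\|a_n\|_\infty\le C\osc_A(r_n)$, and $\|a_n\|_\infty\to0$ by continuity. The John--Nirenberg inequality gives
\[
\|a_n\|_{L^2(B_1)}\le C\mo_A(r_n)=o(\eps_n),\qquad\int_F|a_n|\le C\mo_A(r_n)\,|F|\log\Big(e+\frac1{|F|}\Big)\quad(F\subset B_1).
\]
As $\mo_A(r_n)\le\eps_n$ for large $n$, these bounds imply that
\begin{equation}\label{e:jn}
|F|=O(\eps_n)\quad\Longrightarrow\quad\int_F|a_n|\le C\eps_n\vartheta_A(r_n)=o(\eps_n^2).
\end{equation}
If $\cD(V)=O(\eps_n^2)$, then expanding around $e_1\otimes e_d$ gives
\[
\int_{B_1}a_n\nabla V\cdot\nabla V=\int_{\{V\ne0\}}a_ne_d\cdot e_d+O\big(\eps_n\|a_n\|_{L^2}+\eps_n^2\|a_n\|_\infty\big).
\]
For $V_n$ as in (ii), the values of this expression at $V_n$ and $U_n$ differ by $o(\eps_n^2)$, by \eqref{e:jn}. The rescaled error in \eqref{e:qm} is $O(r_n^\beta)=o(\eps_n^2)$. Thus (ii) follows from \eqref{e:qm} and \eqref{e:null}.

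Lemma \ref{l:lin} now gives $E(x_n,\rho r_n)\le(C\rho+o(1))E_n+C_\rho\mo_A(r_n)$, where $C=C(d,\lambda_A,\Lambda)$. This is a contradiction once $C\rho<\rho^\sigma$.

Let now $A\in VMO$. Apply the same argument, with $a_n=0$, to a sequence of blow-up limits with centers in $K$. This is possible by Proposition \ref{p:bu}(2) and (3). We obtain $\eps_0>0$ such that $E_0(0,\rho)\le\rho^\sigma E_0(0,1)$ for every such limit with $E_0(0,1)\le\eps_0$. Let $\zeta(r)$ be the supremum of $(E(x,\rho s)-\rho^\sigma E(x,s))^+$ over $x\in K\cap\partial\Om$ and $s\le r$ with $E(x,s)\le\eps_0$. By Proposition \ref{p:bu}, $\zeta(0^+)=0$.
\end{proof}

\subsection{The regular part and the dimension of the singular set}
We pass the dimension bound from the blow-ups to $\Om$, as Ambrosio and Paolini \cite{AP} do for quasi-minimizers of the perimeter.

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Use \eqref{e:triv} and iterate Proposition \ref{p:decay} on a compact neighborhood of $K$. We obtain $\eps_1,r_1>0$ such that, for $x_0\in K\cap\partial\Om$ and $r\le r_1$,
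\begin{equation}\label{e:epsreg}
E(x_0,2r)\le\eps_1\quad\Longrightarrow\quad\lim_{s\to0}\ \sup_{x\in\partial\Om\cap B_r(x_0)}E(x,s)=0 .
\end{equation}
In this situation, by \eqref{e:zero}, every blow-up limit with centers in $B_r(x_0)$, fixed or not, has the form $\xi(q\cdot x)^+$. Hence $\partial\Om\cap B_r(x_0)\subset\Reg$, and \eqref{e:reif} holds uniformly there.

Consider any blow-up sequence, and points $y_n\in\partial\Om_n$ that converge to $y\notin\Sing U_0$. By Theorem \ref{t:mtv} and the strong convergence of blow-ups, $E_0(y,2s)<\eps_1$ for some $s>0$. So \eqref{e:epsreg} applies at $x_n+r_ny_n$ for large $n$. Taking $x_n=x_0\in\Reg$ and $y_n=0$, we see that \eqref{e:epsreg} applies at every regular point. This proves the claims on $\Reg$. We also see that
\begin{equation}\label{e:usc}
x_n+r_ny_n\in\Sing,\quad y_n\to y\quad\Longrightarrow\quad y\in\Sing U_0 .
\end{equation}

If $d<d^*$, then \eqref{e:usc} gives $\Sing=\emptyset$. Let $d=d^*$, and suppose that singular points $z_n\ne x_0$ converge to $x_0\in D$. Blow up at $x_0$ with $r_n=|z_n-x_0|$. Then $\Sing U_0$ contains a unit vector, and by Lemma \ref{l:hom} it contains a ray. This contradicts Theorem \ref{t:mtv}.

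Finally let $d>d^*$, and suppose that $\mathcal H^s(\Sing)>0$ for some $s>d-d^*$. By \cite[2.10.19]{F}, there are $x_0\in\Sing$, $c>0$ and $r_n\to0$ with $\mathcal H^s_\infty(\Sing\cap\overline B_{r_n}(x_0))\ge cr_n^s$. By \eqref{e:usc}, every open cover of $\Sing U_0\cap\overline B_1$ covers the rescaled sets for large $n$. Hence $\mathcal H^s(\Sing U_0)>0$, again contradicting Theorem \ref{t:mtv}.
\end{proof}

\subsection{The regular part is $C^1$}

\begin{proof}[Proof of Theorem \ref{t:main}(2) and (3)]
Since $\mo_A\le\vartheta_A$ is a Dini function, the averages $A_{x,r}$ converge locally uniformly. So we may assume that $A$ is continuous. Let $x_0\in\Reg$. By \eqref{e:epsreg} and Proposition \ref{p:decay}, there is $r>0$ such that, with $r_j=\rho^jr$,
\[
E(x,r_j)\le C\delta_j,\qquad\delta_j:=\rho^{j\sigma}+\sum_{i=0}^j\rho^{(j-i)\sigma}\vartheta(r_i),
\]
for all $x\in\partial\Om$ near $x_0$. The hypothesis gives $\sum_j\delta_j<\infty$.

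Let $P_{x,j}$ realize $E(x,r_j)$. By Proposition \ref{p:growth}(3), $|P_{x,j}-P_{x,j+1}|\le C(\delta_j+\delta_{j+1})$, and $|P_{x,j}-P_{y,j}|\le C\delta_j$ if $|x-y|\le r_j/2$. Hence $P_{x,j}\to P_x\in\mathcal P(A(x))$ uniformly in $x$, and
\begin{equation}\label{e:mod}
|P_x-P_y|\le C\sum_{i\ge j}\delta_i\qquad\text{if }|x-y|\le r_j/2 .
\end{equation}
By \eqref{e:zero}, every blow-up limit with centers tending to $x$ equals $\xi_x(q_x\cdot y)^+$, where $P_x=\xi_x\otimes q_x$ and $\ve\cdot\xi_x\ge1/M$. The unit vector $\nu_x=q_x/|q_x|=P_x^T\ve/|P_x^T\ve|$ also satisfies \eqref{e:mod}.

Let distinct points $y_n,z_n\in\partial\Om$ tend to $x$. Blowing up at $y_n$ with radius $|z_n-y_n|$ gives $(z_n-y_n)\cdot\nu_x=o(|z_n-y_n|)$. Thus, near $x_0$, $\partial\Om$ lies in a Lipschitz graph over $\nu_{x_0}^\perp$. It is the whole graph, because the blow-up at $x_0$ shows that nearby segments parallel to $\nu_{x_0}$ pass from $\Om$ to its complement. The same relation shows that the graph is differentiable at each $x$, with normal $\nu_x$. This proves (2).

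In case (3) we have $\vartheta(r)\le Cr^\alpha$. Choosing $\sigma>\alpha$ gives $\delta_j\le Cr_j^\alpha$, so $\nu_x$ is $\alpha$-H\"older continuous by \eqref{e:mod}.
\end{proof}

\section{Sharpness of the assumptions}\label{s:sharp}

\subsection{A model problem on a cylinder}
Let $\T=\R/\mathbb Z$. We denote points of $\T^{d-1}\times\R$ by $(x',t)$ and write $z=x_1+it$, with $|x_1|\le\frac12$. Integrals on this cylinder are taken with respect to $\frac2\pi\,dx'dt$. Set
\[
\Sigma_s=\T^{d-1}\times(-s,\pi+s),\qquad u_0=\ind_{\Sigma_0}\sin t .
\]
Every compactly supported $v\in H^1$ with $\int v^2=1$ satisfies
\begin{equation}\label{e:fk}
\int\Big(|\partial_tv|^2+\frac12|\nabla_{x'}v|^2+\ind_{\{v\ne0\}}\Big)\ge3,
\end{equation}
and equality holds for $u_0$. To see this, let $y(x')^2=\frac2\pi\int v^2dt$, let $\bar y\le1$ be the mean of $y\ge0$, and let $h(x')$ be the length of the slice of $\{v\ne0\}$. On each slice, the first and third terms contribute at least $\pi^2y^2/h^2+2h/\pi\ge3y^{2/3}\ge4y-y^2$. Their total is therefore at least $4\bar y-1$. By Poincar\'e's inequality for $y$, the second term contributes at least $2\pi^2(1-\bar y^2)\ge4(1-\bar y)$.

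Let $\omega$ be as in Theorem \ref{t:sharp}(1) or (2). Then $\omega(s)/s\to\infty$ as $s\to0$. We may assume that $\omega\le1/10$, and we extend $\omega$ as an odd function. Let $J(z)$ be a continuous function and $\sB(z)$ a continuous symmetric $2\times2$ matrix, locally Lipschitz for $z\ne0$. We assume that $J=1$ and $\sB=I$ for $|z|\ge1/4$. Put
\[
Q_0(t)=1-\omega(\min\{t,\pi-t\}),\qquad Q=Q_0J .
\]
Let $\hat A$ act as $\sB$ in the $(x_1,t)$-plane and as multiplication by $Q$ in the other directions. We write $L=\dive(\hat A\nabla\cdot)$ and consider
\begin{equation}\label{e:model}
\min\Big\{\int\hat A\nabla v\cdot\nabla v+\int_{\{v>0\}}Q\ :\ v\in H^1_0(\Sigma_{s_0}),\ v\ge0,\ \int v^2=1\Big\}.
\end{equation}
We have $Q_0<1$ in $\Sigma_0$ and $Q_0>1$ outside $\overline\Sigma_0$. So for $J=1$ and $\sB=I$, \eqref{e:fk} shows that $u_0$ is the only minimizer. The next lemma shows that this survives suitable perturbations much larger than $\omega$.

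\begin{lm}\label{l:pin}
Assume that $\sB=I$ in $\{t\ge-|z|/2\}$. Assume also that for each $s\in(0,s_1]$, with $w=\omega(s)$ and $R=sw^{-1/2}$, the following holds in $\{|t|\le s\}$:
\begin{equation}\label{e:pin}
|J-1|+|\sB-I|+|z||\nabla\sB|\le w^{4/5}\ \text{ if }|z|\le R,\qquad|J-1|\le\frac w{100}\ \text{ if }|z|>R .
\end{equation}
There are $s_0,\eta\in(0,\frac1{100})$, depending only on $d,\omega,s_1$, such that if $|J-1|+|\sB-I|\le\eta$ everywhere, then $u_0$ is the only minimizer of \eqref{e:model}.
\end{lm}

\begin{proof}
Let $u$ be a minimizer and $\lambda=\int\hat A\nabla u\cdot\nabla u$. The proof of Lemma \ref{l:basic} applies, with constants independent of $J$ and $\sB$. So $u$ is continuous in $\Sigma_{s_0}$, and $-Lu=\lambda u$ in $\{u>0\}$. Consider the property
\[
(H_s)\qquad u=0\ \text{ outside }\Sigma_s,\qquad u>0\ \text{ in }\Sigma_{-s},\qquad u\le2s\ \text{ outside }\Sigma_{-s}.
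\]
We shall find $s_0$, independent of $\eta\le\frac1{100}$, such that $(H_s)$ implies $(H_{s/2})$ for all $s\le s_0$.

This is enough. Indeed, fix this $s_0$ and let $\eta\to0$. By lower semicontinuity and uniqueness in the unperturbed problem, $u\to u_0$ in $L^2$. The convergence is uniform, by \eqref{e:hold} in the interior and by \eqref{e:dg} near $\partial\Sigma_{s_0}$. So $(H_{s_0})$ holds for small $\eta$. Iteration gives $\{u>0\}=\Sigma_0$, and thus $u=u_0$.

From now on we assume $(H_s)$. The symbols $o$ and $O$ refer to $s\to0$; note that $s=o(w)$.

\emph{Step 1: there is $C_0=C_0(d)\ge1$ with $|\lambda-1|+\|u-\sin t\|_{L^\infty(\Sigma_s)}\le C_0s$.}
In $\Sigma_{-s}$ we have $\sB=I$. The first eigenfunction of $-L$ there is $\varphi(t)=\sin t+O(s)$, with eigenvalue $\lambda'=1+O(s)$, and the second eigenvalue is at least $4$. Minimality gives $\lambda\le\lambda'$. Let $h$ be the $L$-harmonic replacement of $u$ in $\Sigma_{-s}$, so that $0\le h\le2s$. The function $f=u-h\in H^1_0(\Sigma_{-s})$ solves $-Lf=\lambda f+\lambda h$. By the spectral gap, its component orthogonal to $\varphi$ is $O(s)$ in $L^2$. Since $u\ge0$ and $\|f\|_{L^2}=1+O(s)$, we get $\|f-\varphi\|_{L^2}=O(s)$. Testing with $\varphi$ gives $\lambda=\lambda'+O(s)$. Hence $-L(f-\varphi)=\lambda(f-\varphi)+O(s)$, and the global $L^\infty$ estimate gives $f-\varphi=O(s)$. In $\Sigma_s\setminus\Sigma_{-s}$ the claim is immediate from $(H_s)$.

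\emph{Step 2: barriers.} Let $H=80C_0s/w$, so that $s\ll R\ll H\ll1$. Fix $a\in\T$ and let $\cR=\{|x_1-a|<2H,\ -s<t<H\}$. If $|a|>3H$, then $\cR$ misses $\{|z|\le R\}$, and we put $\psi=0$. Otherwise we put
\[
\psi(z)=w^{3/4}R\,\Big(12\log\frac{|z+2iR|}R+\log\Big(1+\frac{|z|}R\Big)\Big).
\]
In $\cR$ we have $0\le\psi\le Csw^{1/4}\log(1/w)=o(s)$ and $|\nabla\psi|+|z||D^2\psi|\le Cw^{3/4}$. In the second case a direct computation gives
\[
|z|\Delta\psi=\frac{w^{3/4}R^2}{(R+|z|)^2}\ \text{ in }\cR,\qquad\partial_t\psi\ge\frac{w^{3/4}R^2}{(R+|z|)^2}\ \text{ for }|t|\le s .
\]
In $\cR$, $\sB\ne I$ only where $|z|\le2s$. Since $w^{4/5}=o(w^{3/4})$, \eqref{e:pin} implies in both cases that
\begin{equation}\label{e:dom}
|J-1|+|\sB-I|\le\tfrac12\partial_t\psi+\tfrac w{100}\qquad\text{in }\cR\cap\{|t|\le s\}.
\end{equation}
Define
\[
\Pi=-\frac w{20}t+\frac{C_0s}{H^2}\big(2t^2-(x_1-a)^2\big)+\psi,\qquad
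\underline u=\sin t-\frac s3+\Pi,\qquad\overline u=\sin t+\frac s3-\Pi .
\]
Then $-Cs\le\Pi\le o(s)$ in $\cR$, and $\Pi\le-C_0s$ on the top and the sides of $\cR$. On the bottom, $\underline u<0=u$. By Step 1, $\underline u\le u\le\overline u^{\,+}$ on $\partial\cR$.

The barriers depend only on $z$. Applied to them, $L-\Delta$ is $O(w^{4/5}/|z|)$ and is supported in $\{|z|\le2s\}$. So it is bounded in absolute value by $\Delta\psi$. The gradients are bounded, so no mass is created at $z=0$. Therefore, weakly in $\cR$,
\begin{equation}\label{e:int}
L\underline u\ge-\sin t+2C_0s/H^2,\qquad L\overline u\le-\sin t-2C_0s/H^2 .
\end{equation}
For $|t|\le s$ we have
\[
|\nabla\underline u|^2=1-\tfrac w{10}+2\partial_t\psi+O(w^{3/2}),\qquad|\nabla\overline u|^2=1+\tfrac w{10}-2\partial_t\psi+O(w^{3/2}).
\]
By concavity, $\omega(|t|)\ge w/4$ for $|t|\ge s/4$. Together with \eqref{e:dom}, this yields
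\begin{equation}\label{e:bdry}
\begin{aligned}
\hat A\nabla\underline u\cdot\nabla\underline u&\ge Q+w/10&&\text{for }s/4\le t\le s,\\
\hat A\nabla\overline u\cdot\nabla\overline u&\le Q-w/10&&\text{for }-s\le t\le-s/4 .
\end{aligned}
\end{equation}

\emph{Step 3: comparison.} Let $\mathcal Q(v)=\int(\hat A\nabla v\cdot\nabla v-\lambda v^2)$, so that $\mathcal Q(u)=0$. If $0\le v\in H^1_0(\Sigma_{s_0})$ and $|v-u|\le Cs$, then testing \eqref{e:model} with $v/\|v\|_{L^2}$ gives
\begin{equation}\label{e:opt}
\mathcal Q(v)\ge(1+O(s))\Big(\int_{\{u>0\}}Q-\int_{\{v>0\}}Q\Big).
\end{equation}
For such $v$ we also have $\lambda(u+v)=2\sin t+O(s)$ in $\cR$.

Take $v=\max\{u,\underline u\}$ in $\cR$ and $v=u$ elsewhere, and let $g=v-u\in H^1_0(\cR)$. The set $F=\cR\cap\{u=0<\underline u\}$ lies in $\{s/4\le t\le s\}$. By \eqref{e:int},
\[
\mathcal Q(v)=\int\big(2\hat A\nabla\underline u\cdot\nabla g-\hat A\nabla g\cdot\nabla g-\lambda(u+v)g\big)\le-\frac s{H^2}\int g-\int_F\hat A\nabla\underline u\cdot\nabla\underline u .
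\]
In view of \eqref{e:bdry} and \eqref{e:opt}, this forces $g=0$.

Next take $v=\min\{u,\overline u^{\,+}\}$ in $\cR$ and $v=u$ elsewhere, and let $g=u-v\in H^1_0(\cR)$. Now $F=\cR\cap\{\overline u\le0<u\}$ lies in $\{-s\le t\le-s/4\}$. By convexity and \eqref{e:int},
\[
-\mathcal Q(v)\ge\int\big(2\hat A\nabla\overline u\cdot\nabla g-\lambda(u+v)g\big)-\int_F\hat A\nabla\overline u\cdot\nabla\overline u\ge\frac s{H^2}\int g-\int_F\hat A\nabla\overline u\cdot\nabla\overline u .
\]
Again \eqref{e:bdry} and \eqref{e:opt} force $g=0$.

Thus $\underline u\le u\le\overline u^{\,+}$ in $\cR$. For $x_1=a$ and $|t|\le s$ we have $\Pi=o(s)$, so
\[
t-s/3-o(s)\le u\le(t+s/3+o(s))^+ .
\]
Here $a$ is arbitrary, and the same argument applies near $t=\pi$ with $\psi=0$. This proves $(H_{s/2})$.
\end{proof}

\subsection{From the cylinder to $\R^d$}\label{ss:transfer}
There is a smooth embedding $\Gamma:\T^{d-1}\times[-2,6]\to\R^d$ with constant Jacobian $c>0$. To construct it, embed $\T^{d-1}$ as a hypersurface, take a thin tubular neighborhood, and reparametrize each normal segment by a primitive of the Jacobian.

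Let $\Phi$ be a bi-Lipschitz map of the cylinder with $\det D\Phi=Q$ and $\Phi(\Sigma_{s_0})\subset\{-1<t<5\}$. Put $\Psi=\Gamma\circ\Phi$, $D_1=\Psi(\Sigma_{s_0})$ and
\begin{equation}\label{e:push}
A\circ\Psi=Q^{-1}D\Psi\,\hat A\,D\Psi^T,\qquad b\circ\Psi=Q^{-1},\qquad\Lambda=2/(\pi c).
\end{equation}
A change of variables turns \eqref{e:pb} in $D_1$, with $k=1$, into \eqref{e:model}. Any other value of $\Lambda$ is obtained by a dilation.

For general $k$, let $D$ consist of $k$ translates of $D_1$ with disjoint closures, each carrying the same coefficients. Since $s_0,\eta\le\frac1{100}$, the minimum $m_1$ of \eqref{e:model} is at most $3.02$, while $\lambda_2(D_1)>3.5$. Suppose that $k_j$ of the first $k$ eigenvalues of an open subset of $D$ come from the $j$-th copy. Then its cost is at least
\[
\sum_{j:\,k_j\ge1}\big(m_1+(k_j-1)\lambda_2(D_1)\big)\ge km_1 ,
\]
and the last inequality is strict unless all $k_j=1$. So the solutions of \eqref{e:pb} are exactly the unions of one solution for $k=1$ in each copy. It therefore suffices to treat $k=1$.

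\begin{proof}[Proof of Theorem \ref{t:sharp}(3)]
Take $\hat A=I$, $Q=1$ and $\Phi(x',t)=(x',t+g(x_1))$, with $g$ Lipschitz and $|g|\le1/2$. Then $b=1$, and $\Psi(\Sigma_0)$ is optimal by \eqref{e:fk}. If $g$ is $C^{1,\delta}$ and no better, we get the first example.

For the second, let $g$ be the distance from a union of self-similar Cantor sets $\mathcal C_j$, with $\dim\mathcal C_j\to1$, placed in disjoint closed intervals that shrink to a point outside them. At a point of $\mathcal C_j$, every blow-up of $g$ is nonnegative and, by porosity, not identically zero. So it is not linear. Hence $\Psi(\mathcal C_j\times\T^{d-2}\times\{0\})\subset\Sing$ for all $j$.
\end{proof}

\subsection{The spiral}

\begin{proof}[Proof of Theorem \ref{t:sharp}(1) and (2)]
Put $\theta_n=ne^{-n}$ in case (1) and $\theta_n=e^{-n}$ in case (2). Below, $n\ge n_0$ with $n_0$ large, and constants do not depend on $n$ or $n_0$.

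\emph{Step 1: the map.} Define $r_n$ by $\omega(r_n)=e^{-n}$, and let $\ell_n=\log(r_n/r_{n+1})$. The hypothesis says that $\sum\theta_n\ell_n=\infty$. We keep only the indices with $\ell_n\ge10n$; the sum still diverges. Let $I_n$ be the middle third of $[\log r_{n+1},\log r_n]$, and $\mathcal A_n=\{\log|z|\in I_n\}$. Then
\begin{equation}\label{e:margin}
e^{-n-1}\le\omega(r)\le e^{-n}\qquad\text{if }z\in\mathcal A_n\text{ and }e^{-3n}|z|\le r\le e^{3n}|z| .
\end{equation}
Let $\theta\ge0$ be $\theta_n$ times a fixed smooth bump, rescaled to $I_n$, on each $I_n$, and zero elsewhere. On $I_n$ we have $\theta\le C\theta_n$ and $|\theta'|+|\theta''|+|\theta'''|\le Ce^{-n}$. The function $f(\varrho)=-\int_\varrho^\infty\theta$ tends to $-\infty$ as $\varrho\to-\infty$.

Let $X$ be smooth and $2\pi$-periodic, with $X(\phi)=\frac\pi2-\phi$ on $[-\frac\pi4,\frac{5\pi}4]$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac18]$ and $\chi=1$ on $[\frac14,\infty)$. Define the $2\pi$-periodic function
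\[
y_n(\phi)=\phi\,\chi\Big(\frac1n\log\frac1{|\phi|}\Big),\qquad|\phi|\le\pi .
\]
It is supported in $|\phi|\le e^{-n/8}$ and satisfies $y_n'(0)=1$, $|y_n'|\le C$ and $|y_n''|\le Ce^{n/4}$. For $\varrho\in I_n$ set
\[
Y(\varrho,\phi)=\gamma_+(\varrho)y_n(\phi)+\gamma_-(\varrho)y_n(\phi-\pi),\qquad\gamma_\pm=\frac{e^{\mp\pi\theta}-\theta^2}{1\pm\pi\theta'/2}-1,
\]
and set $Y=0$ for the other $\varrho$. On $I_n$, $\gamma_\pm$ and its first two derivatives are $O(\theta_n)$. Define $\mathcal S(0)=0$ and
\[
\mathcal S(e^{\varrho+i\phi})=\exp\big(\varrho+\theta(\varrho)X(\phi)+i(\phi+f(\varrho)+Y(\varrho,\phi))\big).
\]
If $O_\phi$ denotes the rotation by $\phi$, then
\[
D\mathcal S=e^{\theta X}O_{\phi+f+Y}\,\mathsf M\,O_\phi^T,\qquad
\mathsf M=\begin{pmatrix}1+\theta'X&\theta X'\\ \theta+Y_\varrho&1+Y_\phi\end{pmatrix}=I+O(\theta_n).
\]
In the coordinates $(\varrho,\phi)$, $\mathcal S$ is the identity plus a map with small Lipschitz constant. So $\mathcal S$ is a bi-Lipschitz homeomorphism of the plane, equal to the identity for $|z|\ge r_{n_0}$. The functions $\gamma_\pm$ were chosen so that $\tilde J:=\det D\mathcal S=e^{2\theta X}\det\mathsf M$ equals $1$ for $\phi\in\{0,\pi\}$. Let
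\[
\tilde\sB=O_\phi\begin{pmatrix}1&-\theta(1+X')\\-\theta(1+X')&1\end{pmatrix}O_\phi^T ,
\]
which equals $I$ for $t\ge-|x_1|$. On $\mathcal A_n$ we have
\begin{equation}\label{e:JB}
|\tilde\sB-I|+|z||\nabla\tilde\sB|\le C\theta_n,\qquad|\tilde J-1|\le C\theta_n\min\{1,e^{n/4}|t|/|z|\}.
\end{equation}
Finally, put
\[
T(x_1,t)=\Big(x_1,\int_0^tQ_0\Big),\qquad\Phi=\mathcal S\circ T,\qquad J=\tilde J\circ T,\qquad\sB=\tilde\sB\circ T,
\]
where $\Phi$ leaves the other coordinates fixed. Then $\det D\Phi=Q$.

\emph{Step 2: optimality.} We check the hypotheses of Lemma \ref{l:pin}. Since $|Q_0-1|\le\frac1{10}$, we have $\sB=I$ in $\{t\ge-|z|/2\}$. Let $|t|\le s$ and $Tz\in\mathcal A_n$.

Suppose that $s\ge e^{-n}|z|$. Then $w\ge e^{-n-1}$ by \eqref{e:margin}, so $\theta_n\le Cw\log(1/w)$. If moreover $|z|>R$, then \eqref{e:JB} gives $|J-1|\le Cne^{-3n/4}w^{1/2}\le Cw^{5/4}\log(1/w)$.

Suppose instead that $s<e^{-n}|z|$. Then $\sB=I$ near $z$, and concavity and \eqref{e:margin} give $w\ge s/(e|z|)$. Hence $|J-1|\le Cne^{-3n/4}w\le w/100$.

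Thus \eqref{e:pin} holds with $s_1$ independent of $n_0$. Also $|J-1|+|\sB-I|\le C\theta_{n_0}\le\eta$ for large $n_0$. By Lemma \ref{l:pin}, $\Psi(\Sigma_0)$ is the only optimal set for the data \eqref{e:push}.

\emph{Step 3: the oscillation of $A$.} The matrix $Q^{-1}D\Phi\,\hat A\,D\Phi^T$ is the identity in the directions $x_2,\dots,x_{d-1}$. In the $(x_1,t)$-plane it equals $\mathsf G\circ T$, where
\[
\mathsf G=\mathsf F\,\mathsf E\,\tilde\sB\,\mathsf E\,\mathsf F^T,\qquad\mathsf F=\tilde J^{-1/2}D\mathcal S,\qquad\mathsf E=\diag(Q_0^{-1/2},Q_0^{1/2})\circ T^{-1}.
\]
Since $\omega$ is concave, the bounds $\mo\le C\omega$ and $\osc\le C\omega$ are preserved by bi-Lipschitz changes of variables and by multiplication with smooth matrices. So it suffices to prove them for $\mathsf G$.

The matrix $\mathsf E$ has modulus of continuity $C\omega$, and $\mathsf E(0)=I$. The matrices $\mathsf F$ and $\tilde\sB$ are locally constant off the annuli and the origin, and $|z|(|\nabla\mathsf F|+|\nabla\tilde\sB|)\le C$ on the annuli. On $\mathcal A_n$ the quantities $\theta_n^2$, $\theta'$ and $Y_\varrho$ are $O(e^{-n})$. To first order, the off-diagonal entries of $O_\phi^T\tilde\sB O_\phi$ cancel those of $\mathsf M\mathsf M^T$. Therefore, in the whole plane,
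\begin{equation}\label{e:G}
\mathsf G=I+Y_\phi\,\mathsf N+O(\omega(|z|)),\qquad\mathsf N=O_{\phi+f}\diag(-1,1)\,O_{\phi+f}^T .
\end{equation}
In particular $\mathsf G$ is continuous at $0$, so $A$ is continuous. The function $b$ is continuous as well.

Consider a disc $B$ with center $z_0$ and radius $r$. There are three cases.

(a) Let $r\ge|z_0|/2$. Then $B\subset\{|z|<3r\}$. On each circle $\{|z|={\rm const}\}\subset\mathcal A_n$, the mean of $|Y_\phi|$ is at most $C\theta_ne^{-n/8}\le C\omega(|z|)$. By \eqref{e:G}, $\fint_B|\mathsf G-I|\le C\omega(r)$.

(b) Let $r<|z_0|/2$. If $B$ meets no annulus, the oscillation of $\mathsf G$ on $B$ is at most $C\omega(r)$. If $B$ meets $\mathcal A_n$ and $r\le e^{-n}|z_0|$, it is at most $C\omega(r)+Cr/|z_0|$. In that case $r/|z_0|\le e\,\omega(r)$, by concavity and \eqref{e:margin}.

(c) Let $B$ meet $\mathcal A_n$, with $e^{-n}|z_0|<r<|z_0|/2$. Then $\omega(r)\ge e^{-n-1}$. By \eqref{e:G}, we must bound the mean oscillation of $Y_\phi\mathsf N$ by $Ce^{-n}$. We treat the term $\gamma_+\mathsf N\,y_n'(\phi)$; the other one is identical. Replacing $\gamma_+\mathsf N$ by its value at $z_0$ produces a mean error of at most
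\[
C\theta_n\frac r{|z_0|}\fint_B|y_n'|\le C\theta_ne^{-n/8}\le Ce^{-n},
\]
because, within $B$, the function $y_n'$ is supported in a strip of width $Ce^{-n/8}|z_0|$. Moreover $y_n'=\chi(\frac1n\log\frac1{|\phi|})+O(1/n)$, and $\log|\phi|$ has bounded mean oscillation on such discs. So the mean oscillation of $y_n'$ is at most $C/n$. It contributes $C\theta_n/n\le Ce^{-n}$.

This proves $\mo_A\le C\omega$. In case (2) we have $|Y_\phi|\le C\omega(|z|)$ pointwise. Then (a) and (c) hold in the supremum norm by \eqref{e:G}, and $\osc_A\le C\omega$.

\emph{Step 4: the free boundary.} The boundary of $\Phi(\Sigma_0)$ is smooth away from $\{z=0\}$. Near $\{z=0\}$, the set $\Phi(\Sigma_0)$ coincides with $\mathcal S(\{t>0\})\times\T^{d-2}$. Since $\theta(\varrho)\to0$ as $\varrho\to-\infty$, we have
\[
r^{-1}\mathcal S(rz)-e^{if(\log r)}z\to0\qquad\text{locally uniformly as }r\to0 .
\]
So every blow-up limit of $\mathcal S(\{t>0\})$ at $0$ is a half-plane. As $f(\log r)\to-\infty$, every half-plane through $0$ occurs. Applying the diffeomorphism $\Gamma$ completes the proof.
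\end{proof}

\end{document}
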